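\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\width}{\operatorname{width}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Euclidean Noncrossing Steiner Spanners of\\ Optimal Sparsity and Lightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noncrossing Steiner $(1+\eps)$-spanner approximates the distances among $n$ points in the plane, within a factor of $1+\eps$, by path lengths in a plane straight-line graph that may have additional vertices. We prove that the worst-case number of additional vertices is $\Theta(\min\{n^4,n/\eps^{3/2}\})$ for all $n\ge 4$ and $0<\eps\le 2/5$. The best previous lower bound was $\Omega_\mu(n/\eps^{3/2-\mu})$ for fixed $\mu>0$. We also show that the optimal number of vertices can be attained together with the optimal weight, which is $O(1/\eps)$ times that of a minimum spanning tree. This answers a question of Bhore et al. The lower bound is an elementary second-moment argument. The upper bound uses a new construction, whose weight is controlled by Jones's traveling salesman theorem.
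\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points in $\R^2$. A \emph{Steiner $(1+\eps)$-spanner} for $P$ is a straight-line graph whose vertex set contains $P$ and in which any two points $a,b\in P$ are joined by a path of length at most $(1+\eps)|ab|$. The vertices outside $P$ are its \emph{Steiner vertices}. Its \emph{lightness} is its total edge length divided by the length of a minimum spanning tree of $P$. It is \emph{noncrossing} if its edges meet only at common endpoints.

A noncrossing spanner is a planar graph, so it gives access to separators and to the other algorithmic tools for planar graphs. The price is paid in Steiner vertices, since every place where two routes cross must become a vertex. The following two problems ask how high this price is, and whether keeping it low forces the network to be heavy.

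\begin{problem}[{\cite[Open Problem 17]{BS13}, \cite{BKM26}}]\label{prob:size}
Find the least number $s(n,\eps)$ of Steiner vertices that suffices to build a noncrossing Steiner $(1+\eps)$-spanner on any $n$ points in the plane.
\end{problem}

\begin{problem}[{\cite[Section 6]{BKM26}}]\label{prob:weight}
Can a noncrossing Steiner $(1+\eps)$-spanner have asymptotically optimal size and near-optimal lightness at the same time?
\end{problem}

\paragraph{Previous work.}
Arikati et al.~\cite{ACC96} proved $s(n,\eps)=O(n/\eps^4)$. Bhore, Kisfaludi-Bak, Milenkovi\'c, T\'oth, W\k{e}grzycki, and Wong~\cite{BKM26} lowered this to $O(n/\eps^{3/2})$, without a bound on the lightness. They gave a lower bound of $\Omega_\mu(n/\eps^{3/2-\mu})$ for every fixed $\mu>0$, derived from the incidence theorem for disks and tubes of Fu, Gan, and Ren~\cite{FGR22}.\footnote{The derivation in \cite[Section 4.2]{BKM26} applies the incidence theorem with $Y=1$ and then replaces the factor $r^{-2}(1/r+1)$ by $O(r^{-3})$. We were unable to justify this step, as $r^{-2}$ is the correct order for tubes through a common point~\cite[Section 1]{GSW19}. Theorem~\ref{thm:lower} is proved independently and implies the bound stated there.}
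They obtained $\Omega(n/\eps^{3/2})$ for \emph{cone-restricted} spanners, where every edge of the path from $a$ to $b$ must make an angle of at most $\sqrt\eps$ with $ab$. These lower bounds concern the range $n=\Omega(1/\sqrt\eps)$.

When crossings are allowed, $O(n/\sqrt\eps)$ edges suffice, by a result of Le and Solomon~\cite{LS19}. A different construction, due to Bhore and T\'oth~\cite{BT22}, has lightness $O(1/\eps)$. Both bounds are tight~\cite{BT22}. Planarization preserves weight, so the benchmark in Problem~\ref{prob:weight} is lightness $\Theta(1/\eps)$.

\subsection{Contributions and technical highlights}

We solve both problems up to absolute constant factors. Throughout, let
\[
\kappa=\min\{n,\,1/\sqrt\eps\}.
\]

\paragraph{Upper bound.}
One construction achieves the optimal values of three parameters.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
For every $\eps\in(0,1]$, every set of $n\ge2$ points in the plane has a Steiner $(1+\eps)$-spanner with $O(n\kappa)$ edges, lightness $O(\kappa^2)$, and $O(n\kappa^3)$ crossings. In particular, it has a noncrossing Steiner $(1+\eps)$-spanner with $O(\min\{n^4,n/\eps^{3/2}\})$ Steiner vertices and lightness $O(1/\eps)$.
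\end{restatable}

Even with crossings allowed, we know of no earlier construction that has both $O(n/\sqrt\eps)$ edges and lightness $O(1/\eps)$.

Let $W$ be the length of a minimum spanning tree and let $k=\Theta(1/\sqrt\eps)$. We first select dyadic squares of total side length $O(W/\eps)$, in such a way that it suffices to connect certain pairs of points near these squares. Suppose that the points near a selected square of side $\ell$ lie in a strip of width $w$. Then its pairs fall into $O(1+k^2w^2/\ell^2)$ thin bundles, and each bundle can be served by two trees and one edge, of total length $O(\ell)$. Jones's theorem~\cite{Jones90} says that the sum of $w^2/\ell$ over \emph{all} dyadic squares is $O(W)$. Hence the weight is $O(W/\eps)$, however many scales there are.

To keep the graph sparse, a point is attached to a tree only if no other point of its bundle lies just ahead of it in a narrow cone. With randomly shifted bundles, this happens at $O(1)$ scales in expectation, for each point and direction. A small random perturbation of the Steiner vertices then prevents edges of many different scales from crossing the same short edge.

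Several ingredients come from earlier work. The use of $O(1/\sqrt\eps)$ directions follows~\cite{LS19,BT22,BKM26}, and each crossing is charged to its shorter edge as in~\cite{EK21,BKM26}. Our trees are variants of the Steiner shallow-light trees of Solomon~\cite{Sol15}, which were used for light spanners in~\cite{LS20,BT22}. The cones come from $\Theta$-graphs~\cite{Cla87,Keil88}, and the random shifts are those of Arora~\cite{Aro98}. The repeated splitting of pairs in Lemma~\ref{lem:demands} is modeled on the curve construction in~\cite{Jones90}.

\paragraph{Lower bound.}
All three parameters are optimal on a single point set, with no restriction on the paths.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
For every $n\ge4$ and $\eps\in(0,2/5]$, there is a set of $n$ points in the plane for which every noncrossing Steiner $(1+\eps)$-spanner has $\Omega(n\kappa^3)$ Steiner vertices. Every Steiner $(1+\eps)$-spanner for the same set has $\Omega(n\kappa)$ edges and lightness $\Omega(\kappa^2)$.
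\end{restatable}

The new assertion is the first one. The second is essentially due to Bhore and T\'oth~\cite{BT22}. As in~\cite{LS19,BT22,BKM26}, the instance consists of $m=\Theta(\kappa)$ equally spaced points on each of two opposite sides of a square. A spanner path across the square may contain edges of any direction. However, a maximal inequality shows that it has many \emph{anchors}: points from which the entire path is seen inside a double cone of aperture $O(1/m)$. We lay a grid with $\Theta(m^4)$ cells over the square and count the pairs of paths that have anchors in a common cell, in the manner of C\'ordoba's Kakeya argument~\cite{Cor77}. Nearly parallel paths account for only a small part of this count. It follows that a constant fraction of the cells contain anchors of two paths with clearly different slopes, and there is a vertex next to every such cell.

\begin{corollary}\label{cor:main}
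For all $n\ge4$ and $\eps\in(0,2/5]$, we have $s(n,\eps)=\Theta(\min\{n^4,\,n/\eps^{3/2}\})$.
\end{corollary}

Some upper bound on $\eps$ is necessary, because the Delaunay triangulation has stretch less than $1.998$ and no Steiner vertices~\cite{Xia13}.

\paragraph{Organization.}
Section~\ref{sec:pre} states the two external results that we use. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. These two sections are independent.

\subsection{Further related previous work}

\paragraph{Light plane spanners.}
Klein's subset spanner~\cite{Klein06} can prune a noncrossing Steiner spanner to lightness $O(1/\eps^4)$. Borradaile and Eppstein~\cite{BE15} constructed light plane Steiner spanners whose bounds depend on the smallest angle of the Delaunay triangulation. Kisfaludi-Bak and van Wordragen~\cite{KW26} carried the construction of~\cite{BKM26} over to the hyperbolic plane and to hyperbolic surfaces.

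\paragraph{Crossings without Steiner vertices.}
Eppstein and Khodabandeh~\cite{EK21} showed that the greedy spanner has $O(n)$ crossings for fixed $\eps$. Luu and T\'oth~\cite{LT26} constructed $(1+\eps)$-spanners with $O(n\eps^{-4}\log\eps^{-1})$ crossings, and showed that $\Omega(n/\eps^3)$ crossings may be necessary.

\section{Preliminaries}\label{sec:pre}

Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and logarithms are binary. We write $W$ for the length of a minimum spanning tree of $P$, and $d_G$ for the distance in a graph $G$ with Euclidean edge lengths.

\paragraph{Planarization.}
A \emph{crossing} is a pair of edges that share a point other than a common endpoint. Subdividing the edges where they meet, and merging overlapping pieces, makes a straight-line graph noncrossing. This adds at most one vertex per crossing, and increases neither the weight nor any distance.

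\paragraph{Widths of dyadic squares.}
A \emph{dyadic square} is a set $Q=[i\ell,(i+1)\ell)\times[j\ell,(j+1)\ell)$, where $i,j\in\mathbb Z$ and $\ell=\ell_Q$ is an integer power of $2$. Let $cQ$ be the closed concentric square of side $c\ell_Q$. For a bounded set $S$, let $\width(S)$ be the least width of a closed strip containing $S$.

\begin{theorem}[Jones~\cite{Jones90}; see also Okikiolu~\cite{Oki92}]\label{thm:jones}
If $\Gamma\subset\R^2$ is a curve of finite length $|\Gamma|$, then $\sum_Q\width(\Gamma\cap3Q)^2/\ell_Q=O(|\Gamma|)$, where the sum is over all dyadic squares.
\end{theorem}

Put $w_Q=\width(P\cap33Q)$. If $\hat Q\supset Q$ is the dyadic square of side $16\ell_Q$, then $33Q\subseteq3\hat Q$. Applying Theorem~\ref{thm:jones} to a tour of $P$ of length at most $2W$, we obtain
\begin{equation}\label{eq:jones}
\sum_Q w_Q^2/\ell_Q=O(W).
\end{equation}

\paragraph{Spanners of constant stretch.}
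We need the following only for one fixed value of the stretch.

\begin{theorem}[\cite{DHN93}; see also \cite{NS07}]\label{thm:const}
Every finite set $P\subset\R^2$ has a $\frac98$-spanner without Steiner vertices whose total edge length is $O(W)$.
\end{theorem}

\section{A light and sparse noncrossing Steiner spanner}\label{sec:upper}

We fix $P$ and $\eps\in(0,1]$. Section~\ref{ssec:demands} selects the pairs of points to be connected, Section~\ref{ssec:construction} builds a random Steiner graph $H$ for them, and Section~\ref{ssec:analysis} analyzes it.

\subsection{Selecting the demands}\label{ssec:demands}

The \emph{home} of a pair $xy$ of distinct points of $P$ is the dyadic square $Q$ with $\ell_Q\le|xy|<2\ell_Q$ that contains the lexicographically smaller of $x$ and $y$. The pair is \emph{splittable} if some $z\in P$ satisfies $|xz|,|zy|\le\frac34|xy|$. In that case we fix one such $z$ and call $xz$ and $zy$ the \emph{children} of $xy$. Both children have length at least $\frac14|xy|$.

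Let $h$ be the distance from $z$ to the line $xy$. Since $xy$ is the longest side of the triangle $xyz$, the width of this triangle is $h$, and so $h\le w_Q$. The projection of $z$ to $xy$ is at distance at least $\frac14|xy|$ from both $x$ and $y$. The inequality $\sqrt{s^2+h^2}\le s+h^2/(2s)$ now gives
\begin{equation}\label{eq:split}
|xz|+|zy|-|xy|\le 4w_Q^2/\ell_Q .
\end{equation}

Define the \emph{charge} $c_Q$ of a dyadic square as follows. It is $0$ if $Q$ is not a home. Otherwise it is $4w_Q^2/\ell_Q$, plus an extra $\ell_Q$ if $Q$ is the home of an unsplittable pair.

\begin{lemma}\label{lem:charge}
$\sum_Qc_Q=O(W)$.
\end{lemma}
\begin{proof}
By \eqref{eq:jones}, it suffices to bound the extra terms. Let $Q$ be the home of an unsplittable pair $xy$, and take an $xy$-path of length at most $\frac98|xy|$ in the spanner of Theorem~\ref{thm:const}. A vertex at distance between $\frac38|xy|$ and $\frac34|xy|$ from $x$ along this path would split $xy$. So the path has an edge of length between $\frac38|xy|$ and $\frac98|xy|$. This edge has length $\Theta(\ell_Q)$ and lies within distance $O(\ell_Q)$ of $Q$. Each edge arises in this way from $O(1)$ squares, and the total length of the edges is $O(W)$.
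\end{proof}

Let $\delta=c_0\eps$, where $c_0\in(0,1]$ is a small absolute constant. We \emph{mark} dyadic squares in order of increasing size, starting with the size of the smallest home. For a square $R$, let $\Phi(R)$ be the total charge of the dyadic squares $Q\subseteq R$ that are not contained in a marked square smaller than $R$. We mark $R$ if $\Phi(R)\ge\delta\ell_R$. Each charge contributes to $\Phi(R)$ for at most one marked $R$. By Lemma~\ref{lem:charge},
\begin{equation}\label{eq:marked}
\sum_{R\text{ marked}}\ell_R=O(W/\eps).
\end{equation}

\begin{definition}
A pair $xy$ is a \emph{demand} of a marked square $R$ if $x,y\in P\cap33R$ and $\ell_R\le|xy|<4\ell_R$. Let $D$ be the graph on $P$ whose edges are the demands of all marked squares.
\end{definition}

The home of an unsplittable pair is marked, so every pair that is not a demand is splittable.

\begin{lemma}\label{lem:demands}
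If $c_0$ is small enough, then $d_D(a,b)\le(1+\eps/4)|ab|$ for all $a,b\in P$.
\end{lemma}
\begin{proof}
We use induction on $|ab|$, and we may assume that $ab$ is not a demand. Form a binary tree of pairs with root $ab$, in which demands are leaves and every other pair is split into its children. The tree is finite, since lengths decrease geometrically. For the same reason, the endpoints of all descendants of a pair $xy$ lie within distance $4|xy|$ of both $x$ and $y$. Let $\mathcal Q$ be the set of homes of the internal nodes, and let $L$ be the side length of the home of $ab$.

We claim that if $Q\in\mathcal Q$ and $R\supseteq Q$ is a dyadic square with $\ell_R\le L$, then $R$ is unmarked. Start at an internal node with home $Q$ and move up the tree to the first node $xy$ with $|xy|\ge\ell_R$. Either $xy$ is the starting node, or it has a child shorter than $\ell_R$. In both cases $|xy|<4\ell_R$. An endpoint of the starting node lies in $R$, and $x$ and $y$ are within distance $16\ell_R$ of it. If $R$ were marked, the internal node $xy$ would be a demand. This proves the claim.

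The squares of $\mathcal Q$ lie in $O(1)$ dyadic squares $R$ of side $L$. By the claim, these squares $R$ are unmarked, and the charge of each $Q\in\mathcal Q$ is counted in one of the values $\Phi(R)$. Hence
\begin{equation}\label{eq:smallcharge}
\sum_{Q\in\mathcal Q}c_Q=O(\delta|ab|).
\end{equation}

For $t\ge0$, let $r_t=(3/4)^t|ab|$, and let $D_t$ consist of $D$ and the internal nodes of length at most $r_t$. Then $d_{D_0}(a,b)=|ab|$, and $D_t=D$ for large $t$. Take a shortest path in $D_t$, directed from $a$ to $b$, and call an edge of it \emph{long} if it is not in $D_{t+1}$. A long edge has length in $(\frac34r_t,r_t]$.

The starting points of any two long edges are more than $r_t/4$ apart. Otherwise the induction hypothesis would join them in $D$ by a path of length at most $r_t/2$, whereas the part of the shortest path between them contains a long edge. Consequently, each square is the home of $O(1)$ long edges. Replacing every long edge by its children gives a walk in $D_{t+1}$. By \eqref{eq:split},
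\[
d_{D_{t+1}}(a,b)\le d_{D_t}(a,b)+O(1)\cdot\sum\bigl\{c_Q: Q\in\mathcal Q,\ \tfrac38r_t<\ell_Q\le r_t\bigr\}.
\]
Each square occurs for at most four values of $t$. Summing over $t$ and using \eqref{eq:smallcharge}, we get $d_D(a,b)\le(1+O(\delta))|ab|$. The hidden constant does not depend on $c_0$, and the lemma follows.
\end{proof}

\subsection{Construction}\label{ssec:construction}

Let $k$ be the least power of $2$ with $k\ge100/\sqrt\eps$, so that $k\ge128$. For $0\le j<k$, let $u_j$ be the unit vector at angle $j\pi/k$. Orient each demand $xy$ so that it makes an angle of at most $\pi/(2k)$ with some $u_j$, and let $\ell$ be the power of $2$ with $\ell\le|xy|<2\ell$. This assigns the demand to a \emph{class} $(j,\ell)$; we call $\ell$ its \emph{scale}. For each nonempty class we build a graph $H_{j,\ell}$, making \emph{independent} random choices for different classes. The spanner $H$ is the union of these graphs.

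Fix a class, and use orthonormal coordinates $(X,Y)$ with the $X$-axis in direction $u_j$. For an ordered pair of points $(p,q)$, write $\Delta X=X(q)-X(p)$ and $\Delta Y=Y(q)-Y(p)$, and define the \emph{excess}
\[
\ex(p,q)=|pq|-\Delta X .
\]
The excess satisfies the triangle inequality, and $\ex(p,q)\le(\Delta Y)^2/(2\Delta X)$ when $\Delta X>0$. The length of a polygonal path from $p$ to $q$ equals $\Delta X$ plus the excesses of its segments. We write $p\prec q$ if $\Delta X>0$ and $|\Delta Y|\le10\,\Delta X/k$. This is a strict partial order.

\paragraph{Cells and links.}
Tile the plane by half-open \emph{cells} of length $\ell/16$ in the $X$-direction and height $\ell/k$ in the $Y$-direction, using a grid with a uniformly random shift. An ordered pair of cells $(C,C')$ is a \emph{link} if some demand of the class goes from $C$ to $C'$. A demand has $0.99\ell\le\Delta X<2\ell$ and $|\Delta Y|\le4\ell/k$. So for a link $(C,C')$, all $p\in C$ and $q\in C'$ satisfy
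\begin{equation}\label{eq:link}
0.85\,\ell\le\Delta X\le2.2\,\ell\qquad\text{and}\qquad|\Delta Y|\le6\ell/k .
\end{equation}
In particular, every cell belongs to $O(1)$ links.

\paragraph{Exits.}
Let $C$ be the first cell of some link. Scan the $\prec$-maximal elements of $P\cap C$ in order of nonincreasing $X$-coordinate. Declare the current point $p$ an \emph{exit} of $C$ unless $\ex(p,z)\le\ell/k^2$ for an earlier exit $z$.

If $x,p\in C$ and $x\prec p$, then $\ex(x,p)\le(50/k^2)(\ell/16)<4\ell/k^2$. Therefore
\begin{equation}\label{eq:cover}
\text{every $x\in P\cap C$ has an exit $z$ of $C$ with }\ex(x,z)\le5\ell/k^2 .
\end{equation}
On the other hand, two distinct exits $p,z$ satisfy $|pz|>|\Delta X|+\ell/k^2$. Squaring gives
\begin{equation}\label{eq:sep}
(\Delta Y)^2>2|\Delta X|\,\ell/k^2+\ell^2/k^4 .
\end{equation}

\paragraph{Trees.}
For $0\le t\le\log k$, cut $C$ by lines parallel to $u_j$ into $2^t$ half-open \emph{slabs of depth $t$}, each of height $2^{-t}\ell/k$. By \eqref{eq:sep}, the $X$-coordinates of the exits in such a slab differ by at most $4^{-t}\ell/2$, and a slab of depth $\log k$ contains at most one exit. Thus $C$ has at most $k$ exits.

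Call a slab \emph{essential} if it is $C$ itself or if both of its halves contain exits. For each essential slab $S$ of depth $t$, create a Steiner vertex, its \emph{node}, at the middle height of $S$ and with $X$-coordinate
\[
\max\{X(z): z\text{ is an exit in }S\}+3^{-t}\ell/4 .
\]
Join each exit, and the node of each essential slab other than $C$, to the node of the smallest essential slab that properly contains it. This is the \emph{out-tree} of $C$, rooted at the node of $C$. Every node has at most two children, and the tree has at most twice as many edges as exits.

An edge from a child to the node of a slab of depth $t$ is said to have \emph{depth $t$}. It stays within the $Y$-range of that slab, and satisfies
\begin{equation}\label{eq:edge}
\tfrac16\,3^{-t}\ell\le\Delta X\le\tfrac34\,3^{-t}\ell,\qquad|\Delta Y|\le2^{-t}\ell/k\le4^{-t}\ell .
\end{equation}
Its length is thus at most $2\cdot3^{-t}\ell$, and its excess is at most $3(3/4)^t\ell/k^2$. The depths along a path from an exit to the root are distinct, so the total excess of that path is at most $12\ell/k^2$.

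For the second cell $C'$ of a link, we define \emph{entries} and an \emph{in-tree} in the same way, with the $X$-axis reversed. Exits and entries are the \emph{terminals} of the class. For every link $(C,C')$, add a \emph{trunk} edge from the root of the out-tree of $C$ to the root of the in-tree of $C'$. By \eqref{eq:link}, a trunk has $0.35\ell\le\Delta X\le1.7\ell$ and $|\Delta Y|\le6\ell/k$. Its length is at most $2\ell$, and its excess is at most $52\ell/k^2$.

\paragraph{Perturbation.}
Finally, move every node independently to a uniformly random point of the disk of radius $\rho=\ell/k^3$ centered at it. The terminals do not move. The result is $H_{j,\ell}$.

Since $3^{-t}\ge k^{-2}$, every edge had length at least $\ell/(6k^2)\ge10\rho$ before the perturbation. After it, an edge of depth $t$ has length at most $3\cdot3^{-t}\ell$, and every edge has length at most $3\ell$. A tree has at most $2^{t+1}$ edges of depth $t$, so its total length is $O(\ell)$.

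\subsection{Analysis}\label{ssec:analysis}

\paragraph{Stretch and weight.}
The next two lemmas hold for every outcome of the random choices.

\begin{lemma}\label{lem:stretch}
$H$ is a Steiner $(1+\eps)$-spanner for $P$.
\end{lemma}
\begin{proof}
Suppose that $ab$ is a shortest pair with $d_H(a,b)>(1+\eps)|ab|$. Consider an oriented demand $xy$ of class $(j,\ell)$ with $|xy|\le2|ab|$, and let $(C,C')$ be its link. Choose an exit $z$ for $x$ as in \eqref{eq:cover}, and likewise an entry $z'$ for $y$. Form the route consisting of the segment $xz$, the out-tree path to the root, the trunk, the in-tree path to $z'$, and the segment $z'y$.

Before the perturbation, the total excess of this route is at most $(5+12+52+12+5)\ell/k^2$. The perturbation adds at most $2\rho(2\log k+3)\le\ell/k^2$ to its length. The route therefore has length at most $|xy|+87\ell/k^2\le|xy|+\eps\ell/4$.

The segments $xz$ and $z'y$ have length at most $\ell/8<|ab|$. By the choice of $ab$, each can be replaced by a path in $H$ that is longer by at most $\eps\ell/8$. Hence $d_H(x,y)\le(1+\eps/2)|xy|$. Applying this to every edge of the path given by Lemma~\ref{lem:demands}, we find $d_H(a,b)\le(1+\eps/2)(1+\eps/4)|ab|\le(1+\eps)|ab|$, a contradiction.
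\end{proof}

\begin{lemma}\label{lem:weight}
The total edge length of $H$ is $O(W/\eps)$.
\end{lemma}
\begin{proof}
Fix a marked square $R$ and a strip of width $w_R$ containing $P\cap33R$. The demands of $R$ have scale $\ell_R$ or $2\ell_R$, and each makes an angle $O(w_R/\ell_R)$ with the strip. They therefore belong to $O(1+kw_R/\ell_R)$ classes.

For each such class, $u_j$ makes an angle $O(w_R/\ell_R+1/k)$ with the strip. So $P\cap33R$ has extent $O(\ell_R)$ in the $X$-direction and $O(w_R+\ell_R/k)$ in the $Y$-direction, and it meets $O(1+kw_R/\ell_R)$ cells. Altogether, the demands of $R$ give rise to $O((1+kw_R/\ell_R)^2)$ links. The trunk and the two trees of each link have length $O(\ell_R)$. By \eqref{eq:jones} and \eqref{eq:marked}, the total length is
\[
O\Bigl(\sum_{R\text{ marked}}\bigl(\ell_R+k^2w_R^2/\ell_R\bigr)\Bigr)=O(W/\eps).\qedhere
\]
\end{proof}

\paragraph{Number of edges.}
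We show that a small region contains terminals at only a few large scales.

\begin{lemma}\label{lem:terminals}
Fix $j$ and a closed disk $B$ of radius $d\ge0$. The expected number of scales $\ell\ge kd$ for which $B$ contains a terminal of class $(j,\ell)$ is $O(1)$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to treat exits. Let $\ell_0\ge kd$ be the least scale at which $B$ contains an exit for \emph{some} shift of the grid; if there is none, we are done. Fix such a shift, a link $(C,C')$ with an exit of $C$ in $B$, and a point $q\in P\cap C'$.

Since $B$ has diameter at most $2\ell_0/k$, it follows from \eqref{eq:link} that $\Delta X\ge0.83\ell_0$ and $|\Delta Y|\le8\ell_0/k$ for every pair $(p,q)$ with $p\in B$. Thus $p\prec q$ for all $p\in B$. Moreover, $B\cup\{q\}$ fits in a box of size $O(\ell_0)\times O(\ell_0/k)$. At a scale $\ell\ge\ell_0$, the random grid cuts this box with probability $O(\ell_0/\ell)$. If it does not, then no point of $P\cap B$ is $\prec$-maximal in its cell, so $B$ contains no exit. These probabilities sum to $O(1)$.
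\end{proof}

The number of edges of $H_{j,\ell}$ is at most a constant times its number of terminals. Applying Lemma~\ref{lem:terminals} with $d=0$ to each point of $P$ and each $j$ yields
\begin{equation}\label{eq:edges}
\E\,|E(H)|=O(nk).
\end{equation}

\paragraph{Number of crossings.}

\begin{lemma}\label{lem:cross}
Fix $j$ and a segment $e$ of length $\lambda>0$. Let $N_\ell$ be the number of edges of $H_{j,\ell}$ that meet $e$ and have length at least $\lambda$.
\begin{enumerate}
\item[(i)] For every outcome, $N_\ell=0$ if $\ell<\lambda/3$, and $N_\ell=O(\log k+k(\lambda/\ell)^{1/3})=O(k)$ otherwise.
\item[(ii)] $\E\sum_\ell N_\ell=O(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) All edges have length at most $3\ell$, so assume $\lambda\le3\ell$. The trees and trunks of a cell stay within distance $O(\ell)$ of it, so only $O(1)$ columns of cells are relevant. A trunk stays within $O(\ell/k)$ of the $Y$-range of its first cell. An edge of depth $t$ stays within $\rho$ of the $Y$-range of its slab, and $\rho$ is less than the height of the slab. Hence $e$ meets $O(1+k\lambda/\ell)$ trunks and $O(1+2^tk\lambda/\ell)$ edges of depth $t$.

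If an edge of depth $t$ has length at least $\lambda$, then $3^t\le3\ell/\lambda$, and so $2^t\le(3\ell/\lambda)^{2/3}$. Summing over the depths $t\le\log k$ with this property proves (i).

(ii) By (i), the scales $\ell\le k^4\lambda$ contribute $O(\log^2k+k)=O(k)$. Now let $\ell>k^4\lambda$, so that $N_\ell=O(\log k)$ by (i). Condition on the shift of the grid. Only the edges belonging to $O(1)$ cells can reach $e$, and there are $O(k)$ of them. Let $o$ be the midpoint of $e$. Let $d_\ell$ be the minimum of $\ell$ and the distance from $o$ to the terminals of class $(j,\ell)$.

The endpoints of any edge can be labeled $p,q$, in advance of the perturbation, so that $q$ is a node and $|po|\ge d_\ell/k^3$ always holds. Indeed, if one endpoint is a terminal, call it $p$. Otherwise let $p$ be the endpoint whose unperturbed position is farther from $o$. That position is at distance at least $5\rho$ from $o$, so $|po|\ge4\rho\ge d_\ell/k^3$.

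Condition also on $p$. If $|po|\ge\lambda$, then $e$ subtends an angle $O(\lambda/|po|)$ at $p$. As $|pq|\le3\ell$, the edge can meet $e$ only if $q$ falls in a fixed strip of width $O(\ell\lambda/|po|)$. Since $q$ is uniform in a disk of radius $\ell/k^3$, this has probability $O(k^3\lambda/|po|)=O(k^6\lambda/d_\ell)$. The same bound is trivial if $|po|<\lambda$. Writing $r_i=2^ik^7\lambda$, we conclude that
\[
\E N_\ell=O\bigl(\E\min\{\log k,\ k^7\lambda/d_\ell\}\bigr)
=O(\log k)\sum_{i\ge0}2^{-i}\Pr[d_\ell\le r_i].
\]
There are $O(i+\log k)$ scales with $k^4\lambda<\ell<kr_i$. For $\ell\ge kr_i$, the event $d_\ell\le r_i$ means that the disk of radius $r_i$ about $o$ contains a terminal. By Lemma~\ref{lem:terminals}, the probabilities of these events sum to $O(1)$. The scales $\ell>k^4\lambda$ thus contribute $O(\log k)\sum_{i\ge0}2^{-i}(i+\log k)=O(\log^2k)=O(k)$.
\end{proof}

\upperthm*
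\begin{proof}
If $n\le1/\sqrt\eps$, take the complete graph. It has fewer than $n^2$ edges, each of length at most $W$, and fewer than $n^4$ crossings.

Otherwise $k=\Theta(\kappa)$, and we use $H$. Charge every crossing to the shorter of its two edges, breaking ties arbitrarily. Condition on the random choices of one class, and let $e$ be an edge of that class. By Lemma~\ref{lem:cross}(i), the edges of the same class charge $e$ at most $O(k)$ times. The other classes are independent of $e$. By Lemma~\ref{lem:cross}(ii), summed over the $k$ directions, they charge $e$ at most $O(k^2)$ times in expectation. Together with \eqref{eq:edges}, this shows that the expected number of crossings is $O(nk^3)$.

By Markov's inequality, with probability at least $1/2$ the graph $H$ has both $O(nk)$ edges and $O(nk^3)$ crossings. Lemmas~\ref{lem:stretch} and~\ref{lem:weight} give its stretch and lightness. Planarization gives the last assertion.
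\end{proof}

\section{A tight lower bound for noncrossing Steiner spanners}\label{sec:lower}

Let $m\ge m_0$ be an integer, where $m_0$ is a large absolute constant, and assume $\eps\le(100m)^{-2}$. The \emph{basic set} is $A\cup B$, where
\[
A=\{(0,i/m):0\le i<m\},\qquad B=\{(1,i/m):0\le i<m\}.
\]
Let $G$ be a Steiner $(1+\eps)$-spanner for a point set containing $A\cup B$. For each of the $m^2$ pairs $(a,b)\in A\times B$, fix an $ab$-path $\gamma$ in $G$ of length at most $(1+\eps)|ab|$. Below, a \emph{path} is one of these. Its \emph{slope} is $\sigma=y(b)-y(a)$, a multiple of $1/m$ in $(-1,1)$. A path need not be $x$-monotone, and two paths may share edges.

\subsection{Anchors}

\begin{definition}
A point $p$ on a path $\gamma$ of slope $\sigma$ is an \emph{anchor} of $\gamma$ if $\frac14\le x(p)\le\frac34$ and every point $q\in\gamma$ satisfies
\begin{equation}\label{eq:anchor}
\bigl|y(q)-y(p)-\sigma\,(x(q)-x(p))\bigr|\le\frac{|x(q)-x(p)|}{4m}.
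\end{equation}
\end{definition}

\begin{lemma}\label{lem:anchors}
The $x$-coordinates of the anchors of any path form a set of measure at least $1/4$.
\end{lemma}
\begin{proof}
Parametrize the path by arc length, as $\gamma:[0,L]\to\R^2$. Let $u$ be the unit vector in the direction from $a$ to $b$, and let $g(s)=1-\langle\dot\gamma(s),u\rangle\ge0$. Then $\int g=L-|ab|\le\sqrt2\,\eps$. Put $\phi=1/(10m)$ and $\eta=1-\cos\phi\ge1/(300m^2)$.

Call $s$ \emph{bad} if it lies in an interval $I\subseteq[0,L]$ with $\int_Ig>\eta|I|$. Such intervals may be taken to be relatively open. Any finite family of intervals has a subfamily with the same union that covers every point at most twice. Hence the set of bad parameters has measure at most $2\sqrt2\,\eps/\eta<1/4$.

If $s$ is not bad and $s'>s$, then
\[
\langle\gamma(s')-\gamma(s),u\rangle\ge(1-\eta)(s'-s)\ge|\gamma(s')-\gamma(s)|\cos\phi ,
\]
and a symmetric inequality holds for $s'<s$. So every chord of $\gamma$ at $p=\gamma(s)$ makes an angle of at most $\phi$ with the line $ab$. The derivative of the tangent function is less than $5/2$ on $[-\frac\pi4-\phi,\frac\pi4+\phi]$, so the slope of such a chord is within $1/(4m)$ of $\sigma$. This is \eqref{eq:anchor}.

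Finally, the function $s\mapsto x(\gamma(s))$ is $1$-Lipschitz and takes every value in $[\frac14,\frac34]$. The bad parameters account for a set of values of measure less than $1/4$.
\end{proof}

\subsection{Counting visits}

Let $M=\lfloor m^2/200\rfloor$ and $r=1/M$, and partition the plane into a grid of half-open square cells of side $r$. As $m$ is large, $r<1/(24m)$. For each path $\gamma$ and each column of the grid that contains an anchor of $\gamma$, choose one such anchor. We say that $\gamma$ \emph{visits} the cells containing its chosen anchors. Let $\nu(Q)$ be the number of paths that visit the cell $Q$.

Taking $q=a$ in \eqref{eq:anchor} shows that all anchors lie in $[\frac14,\frac34]\times[-\frac14,\frac54]$. So at most $M^2$ cells are visited. By Lemma~\ref{lem:anchors},
\begin{equation}\label{eq:visits}
m^2M/4\le\sum_Q\nu(Q)\le m^2M .
\end{equation}

Suppose that paths $\gamma,\gamma'$ of slopes $\sigma,\sigma'$ have anchors $p,p'$ in the same cell. Let $q\in\gamma$ and $q'\in\gamma'$ have the same $x$-coordinate $\xi$. The coordinates of $p$ and $p'$ differ by at most $r$, so subtracting the two instances of \eqref{eq:anchor} gives
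\begin{equation}\label{eq:two}
\bigl|y(q)-y(q')-(\sigma-\sigma')(\xi-x(p))\bigr|\le\frac{|\xi-x(p)|}{2m}+3r .
\end{equation}

\begin{lemma}\label{lem:pairs}
Distinct paths of equal slope never visit a common cell. For each integer $1\le h\le2m$, there are at most $96m^3$ triples $(Q,\gamma,\gamma')$ such that $\gamma$ and $\gamma'$ visit $Q$ and their slopes differ by $h/m$.
\end{lemma}
\begin{proof}
Let $\gamma,\gamma'$ visit a common cell, and let $|\sigma-\sigma'|=h/m$ with $h\ge0$. By \eqref{eq:two} with $\xi=0$, their endpoints $a,a'\in A$ satisfy
\[
|y(a)-y(a')|\le\frac hm+\frac1{2m}+3r<\frac{h+1}m .
\]
If $h=0$, then $a=a'$ and $\gamma=\gamma'$. If $h\ge1$, then for a given $\gamma$ there are at most $2(2h+1)\le6h$ choices for $\gamma'$.

Next we bound the number of cells that such a pair visits together. Let $p,p'$ be their chosen anchors in the leftmost of these cells, and let $q,q''$ be their chosen anchors in another one. Take $q'\in\gamma'$ with $x(q')=x(q)$. Applying \eqref{eq:anchor} at $q''$ gives $|y(q')-y(q'')|\le2r$, and hence $|y(q)-y(q')|\le3r$. Now \eqref{eq:two} yields $\frac h{2m}|x(q)-x(p)|\le6r$. So the common cells lie in at most $12m/h+2\le16m/h$ columns, with at most one in each column.

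The number of triples is therefore at most $m^2\cdot6h\cdot16m/h=96m^3$.
\end{proof}

Let $\alpha=10^{-4}$. A cell is \emph{mixed} if it is visited by two paths whose slopes differ by more than $\alpha$.

\begin{lemma}\label{lem:mixed}
There are $\Omega(m^4)$ mixed cells.
\end{lemma}
\begin{proof}
The quantity $\nu(Q)^2$ counts ordered pairs of paths that visit $Q$. In a cell that is not mixed, only the values $h\le\alpha m$ occur. By \eqref{eq:visits} and Lemma~\ref{lem:pairs},
\[
\sum_{Q\text{ not mixed}}\nu(Q)^2\le m^2M+96\alpha m^4\le\frac{m^4}{64},
\qquad
\sum_Q\nu(Q)^2\le m^2M+192m^4\le193m^4 .
\]
At most $M^2$ cells are visited. By the first bound and the Cauchy--Schwarz inequality, the cells that are not mixed receive at most $m^2M/8$ visits in total. By \eqref{eq:visits}, the mixed cells receive at least $m^2M/8$ visits. The second bound and Cauchy--Schwarz now show that the number of mixed cells is at least
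\[
\frac{(m^2M/8)^2}{193m^4}=\Omega(M^2)=\Omega(m^4).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:basic}
If $G$ is noncrossing, then the paths contain $\Omega(m^4)$ vertices of $G$ in the strip $0<x<1$.
\end{lemma}
\begin{proof}
Let $\gamma,\gamma'$ visit a mixed cell, with anchors $p,p'$ and slopes satisfying $\sigma-\sigma'>\alpha$. Note that also $\sigma-\sigma'\ge1/m$. For $\xi\in\{0,1\}$ we have $|\xi-x(p)|\ge1/4$, and $1/(8m)>3r$. So by \eqref{eq:two}, every point of $\gamma$ on the line $x=0$ is below every point of $\gamma'$ on that line, and the order is reversed on the line $x=1$. Both paths contain a subpath that joins these two lines within the strip between them. Hence the paths intersect.

Since $G$ is noncrossing, a common point of the two paths is a common vertex or lies on a common edge. In either case they have a common vertex $v$. Taking $q=q'=v$ in \eqref{eq:two} gives $|x(v)-x(p)|\le6r/\alpha$, and then \eqref{eq:anchor} gives $|y(v)-y(p)|\le12r/\alpha$. As $m$ is large, $0<x(v)<1$.

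Thus every mixed cell has such a vertex within distance $O(r)$, and every vertex is this close to only $O(1)$ cells. Lemma~\ref{lem:mixed} completes the proof.
\end{proof}

\lowerthm*
\begin{proof}
Let $m=\min\{\lfloor n/2\rfloor,\lfloor1/(100\sqrt\eps)\rfloor\}$, and suppose first that $m\ge m_0$. Then $m=\Theta(\kappa)$. Take $N=\lfloor n/(2m)\rfloor=\Theta(n/m)$ copies of the basic set, translated by $(4i,0)$ for $0\le i<N$. Place the remaining points on the segment $\{4N\}\times[0,1]$. The minimum spanning tree has length $O(N)$.

In a noncrossing spanner, Lemma~\ref{lem:basic} gives $\Omega(m^4)$ vertices in each of $N$ disjoint vertical strips that contain no input point. So there are $\Omega(nm^3)$ Steiner vertices.

For the second assertion we argue as in~\cite{BT22}. Let $E_\gamma$ be the set of edges of a path $\gamma$ that contain an anchor of $\gamma$. By Lemma~\ref{lem:anchors}, these edges have total length at least $1/4$. By \eqref{eq:anchor}, their slopes are within $1/(4m)$ of the slope of $\gamma$. Every point $q$ of the path for $ab$ satisfies $|aq|+|qb|\le(1+\eps)|ab|$, so it is within distance $2\sqrt\eps\le1/(50m)$ of the segment $ab$. Paths of equal slope, and paths of different copies, are therefore disjoint. It follows that the $Nm^2$ sets $E_\gamma$ are pairwise disjoint. This gives $\Omega(nm)$ edges and lightness $\Omega(m^2)$.

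If $m<m_0$, then $\kappa=O(1)$ and the second assertion is trivial. Take the corners of $\lfloor n/4\rfloor$ unit squares, spaced as above, and place the remaining points far away. Since $\frac75\sqrt2<2$, the spanner path between opposite corners of a square stays within distance $1$ of its center and avoids the other two corners. If there were no Steiner vertex within that distance, both diagonals would be edges, and they would cross. So there are at least $\lfloor n/4\rfloor$ Steiner vertices.
\end{proof}

Corollary~\ref{cor:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, because $n\kappa^3=\min\{n^4,n/\eps^{3/2}\}$.

\section{Conclusion and Future Directions}

We have determined $s(n,\eps)$ up to a constant factor, and shown that there is no asymptotic worst-case trade-off between the size and the weight of a noncrossing Steiner spanner.

The heavier construction of~\cite{BKM26} keeps two advantages: it is cone-restricted, and it runs deterministically in $O(\eps^{-3/2}n\log n)$ time. We have not tried to make ours efficient, and it would be useful to obtain the bounds of Theorem~\ref{thm:upper} in comparable time. It would also be interesting to know whether the methods of Section~\ref{sec:upper} can improve the bound of $O(n/\eps^2)$ in the hyperbolic plane~\cite{KW26}, or help to match the lightness lower bound $\Omega(\eps^{-d/2})$ for Steiner spanners in $\R^d$~\cite{BT22}.

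\end{document}
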